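\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DEQ}{\mathsf{D}^{\mathrm{EQ}}}
\newcommand{\HD}{\mathrm{HD}_1}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\QS}{\mathsf{QS}}
\newcommand{\Ldim}{\mathsf{Ldim}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
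\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\title{Na\"ive Boosting is Optimal for Every\\ Constant-Cost Oracle Beyond Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A protocol that makes $q$ queries to an oracle of constant randomized communication cost can be
simulated with error $\delta$ using $O(q\log(q/\delta))$ bits, by boosting each query separately.
Harms and Riazanov showed that one can do better for \textsc{Equality}, but not for
\textsc{1-Hamming Distance}. We determine the optimal cost for \emph{every} constant-cost oracle. It
is $\Theta(q)$, $\Theta(q+\log(1/\delta))$, or $\Theta(q\log(q/\delta))$, and the last case occurs
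exactly when the oracle does not reduce to \textsc{Equality}.

In the last case we also bound the leading constant. With $L=\log_2(q/\delta)$, every such oracle
requires $q(L-\log_2 L-150)$ bits, and \textsc{1-Hamming Distance} attains this up to $O(q)$ when
$\delta\ge 2^{-\sqrt q}$. As the error tends to zero, no simulation beats na\"ive boosting of the
best single-query protocol by a factor larger than $2$, and the factor $2$ is attained. For promise
oracles the classification is false.
\end{abstract}

\section{Introduction}

Many randomized communication protocols spend all of their randomness inside calls to a single
subroutine, or \emph{oracle}. Each call may fail, and the usual way to stop the failures from adding
up is to make every one of them very unlikely. This paper determines when that is the best one can
do.

We consider \emph{constant-cost} oracles $\cQ$: total Boolean problems that have public-coin
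protocols with error $1/4$ and cost $O(1)$. Let $\Sim_\cQ(q,\delta)$ be the number of bits needed, in
the worst case, to compute with error $\delta$ a function that has a deterministic protocol with $q$
queries to $\cQ$. Throughout, $q\ge1$, $0<\delta\le 1/4$, logarithms are in base $2$, and
\[
  L:=\log(q/\delta).
\]
\emph{Na\"ive boosting} answers each query separately with error $\delta/q$, which gives
\begin{equation}\label{eq:naive}
  \Sim_\cQ(q,\delta)=O(qL).
\end{equation}
The main theorem of Harms and Riazanov \cite{HR24} consists of two examples.

\begin{example}\label{ex:eq}
The \textsc{Equality} oracle decides whether two strings are equal. For this oracle,
\eqref{eq:naive} improves to $O(q+\log(1/\delta))$. The same follows for each oracle $\cQ$ that can
be computed with a bounded number of \textsc{Equality} queries, a condition we write as
$\DEQ(\cQ)<\infty$.
\end{example}

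\begin{example}
The \textsc{1-Hamming Distance} oracle $\HD$ decides whether two strings differ in exactly one
position. Here $\Sim_{\HD}(q,1/4)=\Omega(q\log q)$, so \eqref{eq:naive} is tight for constant error.
\end{example}

\begin{question}[\cite{HR24}]\label{q:main}
Which oracles admit a better simulation than \eqref{eq:naive}?
\end{question}

Harms and Riazanov conjectured that the bound of Example~\ref{ex:eq} holds only when
$\DEQ(\cQ)<\infty$. That statement would leave room for smaller improvements, such as
$q\log\log q$ at constant error. Our main result excludes all of these, and answers
Question~\ref{q:main} for every constant-cost oracle and every error. Write $\D$ for deterministic
communication cost.

\begin{theorem}\label{thm:main}
Let $\cQ$ be a constant-cost oracle containing a non-constant matrix. Then, with implied constants
depending only on $\cQ$,
\[
  \Sim_\cQ(q,\delta)=\begin{cases}
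    \Theta(q) &\text{if } \D(\cQ)<\infty,\\
    \Theta(q+\log(1/\delta)) &\text{if } \D(\cQ)=\infty\text{ and }\DEQ(\cQ)<\infty,\\
    \Theta(q\log(q/\delta)) &\text{if } \DEQ(\cQ)=\infty.
  \end{cases}
\]
\end{theorem}

The lower bound in the third case does not depend on the oracle at all, and we find the first two
terms of the best such bound. They show that \textsc{1-Hamming Distance} is the cheapest oracle
beyond \textsc{Equality}.

\begin{theorem}\label{thm:sharp}
Every constant-cost oracle with $\DEQ(\cQ)=\infty$ satisfies
\[
  \Sim_\cQ(q,\delta)\ge q\,(L-\log L-150),
\]
and this many bits are needed even for the XOR of $q$ independent queries. On the other hand,
\[
  \Sim_{\HD}(q,\delta)\le q\,(L-\log L)+O(q+L\sqrt q).
\]
\end{theorem}

Thus $\Sim_{\HD}(q,\delta)=(1+o(1))qL$ as $q\to\infty$, uniformly in $\delta$, and the two bounds
differ by $O(q)$ when $\delta\ge2^{-\sqrt q}$.

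One might still hope that, for more expensive oracles, a clever simulation saves an arbitrarily large
constant factor. Let $\overline\R_\eps(\cQ)$ be the expected communication needed to answer one
worst-case query with error $\eps$, and put
\[
  \lambda(\cQ):=\limsup_{\eps\to0}\frac{\overline\R_\eps(\cQ)}{\log(1/\eps)}.
\]
Na\"ive boosting with the best subroutines sends at most $(\lambda(\cQ)+o(1))qL$ bits in expectation.

\begin{theorem}\label{thm:two}
Let $\cQ$ be a constant-cost oracle with $\DEQ(\cQ)=\infty$, and let $\lambda=\lambda(\cQ)$. As
$\delta\to0$ with $\log(1/\delta)=o(q)$,
\[
  \big(\max\{1,\lambda-1\}-o(1)\big)\,qL\ \le\ \Sim_\cQ(q,\delta)\ \le\ (\lambda+o(1))\,qL .
\]
Moreover, $\lambda(\HD)=2$.
\end{theorem}

Since $\max\{1,\lambda-1\}\ge\lambda/2$, the saving over na\"ive boosting is at most a factor $2$,
and \textsc{1-Hamming Distance} attains this factor. The proofs have two further consequences.

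\medskip\noindent\textbf{Direct sums.}
Blais and Brody \cite{BB19} constructed a problem whose $k$ copies have superlinear cost, and
\cite{HR24} showed that $k$ copies of \textsc{1-Hamming Distance} on $n\ge4k^2$ bits cost
$\Omega(k\log k)$. We show that this cost is $k\log k-k\log\log k\pm O(k)$ for all $n\ge k$. For any
non-constant matrix $M$ of a constant-cost oracle, we show that $k$ copies cost
$\Omega(k\log\min\{k,\DEQ(M)\})$ (Corollary~\ref{cor:sums}).

\medskip\noindent\textbf{Promise oracles.}
The gap between $q$ and $q\log q$ is a property of total problems. We give a constant-cost promise
oracle whose simulation cost is $\Theta(q\log q/\log\log q)$ (Proposition~\ref{prop:promise}).

\subsection*{Earlier Work, Discussion \& Open Problems}

The lower bound of \cite{HR24} is a reduction from \textsc{$k$-Hamming Distance}, whose complexity
Sa\u{g}lam \cite{Sag18} determined by comparing random walks of different lengths. We also compare
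walks, but inside an arbitrary oracle. Section~\ref{sec:structure} shows that a constant-cost oracle
which does not reduce to \textsc{Equality} distinguishes one step of some random walk from three
steps. Section~\ref{sec:lower} shows that this task is always expensive to boost.

Direct sum theorems for information complexity in which the error per copy is divided by $k$ go back
to Molinaro, Woodruff, and Yaroslavtsev \cite{MWY13}. XOR lemmas of this kind were proved by
Sawettamalya and Yu \cite{SY25} and, optimally up to constant factors, by Sherstov \cite{She26}.
These results reduce $k$ copies to one copy with small error, and leave open how hard that copy is.
We prove the version we need directly, since we cannot lose a constant factor.

Beke, Goh, Hatami, Jaffe, and Naylor \cite{BGHJN26} recently proved that $\DEQ(\cQ)<\infty$ if and
only if the matrices of $\cQ$ have bounded $\gamma_2$ norm. We do not use their theorem, but it gives
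another description of the third case of Theorem~\ref{thm:main}.

We do not determine the leading constant for every oracle. Also, at $\delta=1/4$ our proof of
Theorem~\ref{thm:two} gives an absolute constant in place of the factor $2$. An \textsc{Equality}
test with error $\delta/q$ costs about $L$ bits, so the theorem says that a simulation can save at
most one such test per query.

\begin{question}
In the setting of Theorem~\ref{thm:two}, is $\Sim_\cQ(q,\delta)=(\lambda(\cQ)-1+o(1))\,qL$ for every
$\cQ$?
\end{question}

\section{Definitions: Oracles, Walks, and Littlestone Dimension}

We use the model of \cite{HR24}. An \emph{oracle} (or query set) $\cQ$ is a set of finite Boolean
matrices that is closed under deleting, permuting, and copying rows and columns. The smallest oracle
containing $M$ is $\QS(M)$. A $\cQ$-protocol is a decision tree whose inner nodes are labelled by
matrices of $\cQ$; on input $(x,y)$ each node branches on the $(x,y)$ entry of its matrix. For a
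matrix $F$ with arbitrary values, $\D^\cQ(F)$ is the least depth of a $\cQ$-protocol for $F$. We
write $\DEQ$ when $\cQ$ is generated by the identity matrices. One \textsc{Equality} query suffices
to send one bit.

Randomized protocols have public coins, and their output is determined by the coins and the
transcript. $\R_\delta(F)$ is the least worst-case cost of a protocol with error $\delta$ on every
input, and $\overline\R_\delta(F)$ is defined in the same way using expected cost on the worst input.
The cost of an oracle, in any measure, is the supremum over its matrices. So $\cQ$ is constant-cost
if $\R_{1/4}(\cQ)<\infty$, and
\[
  \Sim_\cQ(q,\delta):=\sup\{\R_\delta(F):\D^\cQ(F)\le q\}.
\]
The problem $M^{\otimes k}$ asks for the values of $k$ independent instances of $M$, and
$M^{\oplus k}$ asks for their XOR.

\begin{definition}[Open matrices]
Let $\mu$ be a distribution on the entries of a Boolean matrix $M$. Draw $(x,y)\sim\mu$, and then
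independently draw $x'\sim\mu(\cdot\mid y)$ and $y'\sim\mu(\cdot\mid x)$. The \emph{three-step
distribution} $\nu$ of $\mu$ is the law of $(x',y')$. We call $M$ \emph{$\eta$-open} if there are a
bit $b$ and a distribution $\mu$ supported on the $b$-entries, such that $\nu$ gives the $b$-entries
probability at most $\eta$.
\end{definition}

For example, the matrix $\HD^n$ of \textsc{1-Hamming Distance} on $n$ bits is $(3/n)$-open. Take
$\mu$ uniform on the $1$-entries; three random bit flips lead to distance $1$ only if two of them
coincide.

For nonnegative functions $\alpha(x)$ and $\beta(y)$, let
$\bar\alpha(y):=\E_\mu[\alpha(x)\mid y]$ and $\bar\beta(x):=\E_\mu[\beta(y)\mid x]$. By definition,
\begin{equation}\label{eq:walk}
  \E_\nu[\alpha(x)\beta(y)]=\E_\mu[\bar\alpha(y)\bar\beta(x)].
\end{equation}

Let $M\in\zo^{\cX\times\cY}$. For $T\subseteq\cX$ and a column $z$, write
$T_{z,b}:=\{x\in T:M(x,z)=b\}$. The \emph{Littlestone dimension} \cite{Lit88} is defined as follows.
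The empty set has dimension $-1$, nonempty sets have dimension at least $0$, and for $r\ge0$ we have
$\Ldim(T)\ge r+1$ if some column $z$ has $\Ldim(T_{z,0}),\Ldim(T_{z,1})\ge r$. It is monotone in
$T$, and $\Ldim(M):=\Ldim(\cX)$ is at least the VC dimension of the rows. For nonempty $T$, the
\emph{generic row} $g_T\colon\cY\to\zo$ assigns to $z$ the bit $b$ maximizing $\Ldim(T_{z,b})$, with
ties going to $0$. Then
\begin{equation}\label{eq:drop}
  \Ldim(T_{z,1-g_T(z)})<\Ldim(T)\qquad\text{for every column } z.
\end{equation}

We use two known facts. First, constant-cost oracles have bounded Littlestone dimension. Indeed, a
matrix of dimension $d$ contains a \textsc{Greater-Than} matrix of order $\lfloor\log d\rfloor$
(Shelah and Hodges; see \cite{ALMM19}), and \textsc{Greater-Than} has unbounded randomized cost
\cite{Vio15}. The second fact is the $\eps$-net theorem \cite{HW87}: for a set system of VC dimension
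at most $d$, a distribution on its points, and $\eps\le1/2$, some $O((d/\eps)\log(d/\eps))$ points
meet every set of measure at least $\eps$.

\section{Oracles Beyond \textsc{Equality} Contain Open Matrices}\label{sec:structure}

\begin{theorem}\label{thm:structure}
Let $d\ge1$ and $0<\eta\le1/2$. If $\Ldim(M)\le d$ and no matrix in $\QS(M)$ is $\eta$-open, then
$\DEQ(M)\le(2/\eta)^{2^{O(d)}}$. Consequently, a constant-cost oracle with $\DEQ(\cQ)=\infty$
contains an $\eta$-open matrix for every $\eta>0$.
\end{theorem}

\noindent\textbf{Informal protocol sketch:}
If Alice's row $x$ disagrees with the generic row at Bob's column $y$, the players would like to
agree on \emph{some} column where this happens. By \eqref{eq:drop} they could then recurse in smaller
dimension. They will find such a column by comparing two short lists. To build the lists, we keep for
each $y$ a few sets of rows that the lists do not yet handle, and repeatedly lower the dimension of
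these sets. By the minimax theorem, the only obstacle is a distribution that makes $M$ open.

The irreducible sets below are adapted from Ghazi, Golowich, Kumar, and Manurangsi \cite{GGKM21}. The
argument is also guided by the dichotomy between weakly normal theories and pseudoplanes in stability
theory (see \cite{Pil96}), although it uses no model theory.

\subsection{Short Lists Lemma}

\begin{lemma}\label{lem:lists}
Let $M$ satisfy the hypotheses of Theorem~\ref{thm:structure} and let $b\in\zo$. There are sets
$A(x),B(y)\subseteq\cY$, for $x\in\cX$ and $y\in\cY$, of size at most $(2/\eta)^{2^{O(d)}}$, such
that $M(x,z)=b$ for all $z\in A(x)$, and $A(x)\cap B(y)\ne\emptyset$ whenever $M(x,y)=b$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under complementing $M$, so assume $b=1$. An \emph{$m$-cell} is a
nonempty set of rows, together with a definition of it by at most $m$ equations of the form
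$M(x,z)=0$ or $M(x,z)=1$. An \emph{$(r,m,\ell)$-scheme} consists of sets of columns $A(x),B(y)$ and
sets of $m$-cells $\cC(y)$, each with at most $\ell$ members, such that:
\begin{enumerate}
\item[(a)] $M(x,z)=1$ for all $z\in A(x)$;
\item[(b)] each $T\in\cC(y)$ has $T\subseteq\cX_{y,1}$ and $\Ldim(T)\le r$;
\item[(c)] if $M(x,y)=1$, then $A(x)\cap B(y)\neq\emptyset$ or $x$ lies in a cell of $\cC(y)$.
\end{enumerate}
Empty lists $A(x),B(y)$ and the single cell $\cX_{y,1}$ (when it is nonempty) form a
$(d,1,1)$-scheme. For $r\ge0$ we will turn an $(r,m,\ell)$-scheme into an $(r-1,2m+1,\ell')$-scheme
with $\ell'\le(2dm\ell/\eta)^{O(1)}$. After $d+1$ steps no cells remain, and the lemma follows
because $m<2^{d+2}$ throughout.

\emph{Bob's new list.} For every nonzero function $g\colon\cY\to\zo$, fix a column $\rep(g)$ at
which $g$ is $1$. If $T\in\cC(y)$ then $g_T(y)=1$ by (b), so we may define
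\[
  B'(y):=B(y)\cup\{\rep(g_T):T\in\cC(y)\},\qquad |B'(y)|\le2\ell .
\]

\emph{Reducible cells.} Call $T\in\cC(y)$ \emph{irreducible} if, for every set $S$ of at most $m+1$
columns, the rows of $T$ that agree with $g_T$ on $S$ form a set of dimension $r$. If this fails for
some $S$, replace $T$ by that set of agreeing rows and the sets $T_{z,1-g_T(z)}$ for $z\in S$,
omitting empty sets. These are at most $m+2$ many $(2m+1)$-cells of dimension less than $r$, and
they cover $T$. It remains to handle the irreducible cells.

\begin{claim}\label{cl:unique}
Let $T$ be irreducible and let $U$ be an $m$-cell with $\Ldim(U)\le r$. If $g_T$ satisfies the
equations defining $U$, then $g_U=g_T$.
\end{claim}
\begin{proof}[Proof of claim]
Fix a column $z$, and let $S$ consist of $z$ and the columns defining $U$. The rows of $T$ agreeing
with $g_T$ on $S$ lie in $U_{z,g_T(z)}$. So this set has dimension at least $r\ge\Ldim(U)$, and
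\eqref{eq:drop} gives $g_U(z)=g_T(z)$.
\end{proof}

\emph{Irreducible cells.} Let $V$ be the set of pairs $v=(y,T)$ with $T\in\cC(y)$ irreducible. We are
done if $V$ is empty. Otherwise consider the following zero-sum game. An adversary picks
$v=(y,T)\in V$ and $x\in T$. Simultaneously we pick maps $\phi\colon\cX\to\cY$ and
$\psi\colon V\to\cY$. We win if
\[
  \text{(I)}\ \ \phi(x)\in B'(y)\text{ and }M(x,\phi(x))=1,
  \qquad\text{or}\qquad
  \text{(II)}\ \ M(x,\psi(v))\ne g_T(\psi(v)).
\]

\begin{claim}\label{cl:game}
Some distribution over $(\phi,\psi)$ wins against every $(x,v)$ with probability at least
$\gamma:=\eta/((m+5)\ell)$.
\end{claim}
\begin{proof}[Proof of claim]
Otherwise, by the minimax theorem, there is a distribution $\mu$ over $(x,v)$ against which all maps
$\phi,\psi$, and hence all randomized maps, win with probability less than $\gamma$. So for
$(x,v)\sim\mu$ with $v=(y,T)$, and a random column $z$:
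\begin{enumerate}
\item[(i)] if $z$ is independent of $v$ given $x$, then $\Pr[z\in B'(y),\ M(x,z)=1]<\gamma$;
\item[(ii)] if $z$ is independent of $x$ given $v$, then $\Pr[M(x,z)\ne g_T(z)]<\gamma$.
\end{enumerate}
Independently draw $x'\sim\mu(\cdot\mid v)$ and $v'=(y',T')\sim\mu(\cdot\mid x)$. Then
$x',v,x,v'$ is a Markov chain in which each adjacent pair has law $\mu$. Put $g:=g_T$ and
$S:=A(x')\cup\{\rep(g)\}$, and consider three events.
\begin{itemize}
\item $E_1$: the row $x'$ disagrees with $g$ at a column that lies in $B(y')$ or occurs in the
definition of a cell of $\cC(y')$. These columns are determined by $v'$, which is independent of $x'$
given $v$. By (ii), $\Pr[E_1]\le(m+1)\ell\gamma$.
\item $E_2$: the row $x$ disagrees with $g$ at a column of $S$. The set $S$ is independent of $x$
given $v$. By (ii), $\Pr[E_2]\le(\ell+1)\gamma$.
\item $E_3$: some $z\in S\cap B'(y')$ has $M(x,z)=1$. The set $S$ is independent of $v'$ given $x$.
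By (i), $\Pr[E_3]\le(\ell+1)\gamma$.
\end{itemize}
Suppose that $M(x',y')=1$ and $E_1$ fails. We find $z\in S\cap B'(y')$ with $g(z)=1$, using the two
cases of (c). If there is $z\in A(x')\cap B(y')$, then $g(z)=M(x',z)=1$. If $x'$ lies in a cell
$U\in\cC(y')$, then $g$ satisfies the equations of $U$, so $g_U=g$ by Claim~\ref{cl:unique} and we
take $z=\rep(g)$. In both cases, either $M(x,z)=0$ and $E_2$ holds, or $M(x,z)=1$ and $E_3$ holds.

Hence $\Pr[M(x',y')=1]\le(m+5)\ell\gamma=\eta$. The matrix $M'(x,(y,T)):=M(x,y)$ on $\cX\times V$
belongs to $\QS(M)$, and by (b), $\mu$ is supported on its $1$-entries. So $M'$ is $\eta$-open, a
contradiction.
\end{proof}

We round the strategy of Claim~\ref{cl:game}. Let $A'(x)$ consist of $A(x)$ and all columns $z$ with
$M(x,z)=1$ and $\Pr[\phi(x)=z]\ge\gamma/(4\ell)$. This adds at most $4\ell/\gamma$ columns. For fixed
$v=(y,T)$, the sets $\{z:M(x,z)\ne g_T(z)\}$, $x\in T$, have VC dimension at most $d$. Take a
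$(\gamma/2)$-net $N_v$ for them under the law of $\psi(v)$, and replace $T$ in $\cC(y)$ by the
nonempty sets $T_{z,1-g_T(z)}$, $z\in N_v$. These are $(m+1)$-cells of dimension less than $r$.

For each $x\in T$, one of (I) and (II) has probability at least $\gamma/2$. In the first case
$A'(x)$ meets $B'(y)$, since $|B'(y)|\le2\ell$. In the second case $x$ lies in one of the new cells.
So (a)--(c) hold for the new scheme, and all its sizes are at most $(2dm\ell/\eta)^{O(1)}$.
\end{proof}

\subsection{From Lists to an \textsc{Equality} Protocol}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The hypotheses pass to submatrices. Let $\ell$ be the size bound in Lemma~\ref{lem:lists}. We show
by induction on $\Ldim(M)$ that $\DEQ(M)\le1+(\ell^2+2)\Ldim(M)$. In dimension $0$ all rows are equal,
and Bob announces the answer.

Otherwise Bob announces $b:=1-g_\cX(y)$. Apply Lemma~\ref{lem:lists}, with this $b$, to the submatrix
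of all columns $z$ with $g_\cX(z)=1-b$. The players compare their lists using $\ell^2$ queries. If
the lists are disjoint, the answer is $1-b$. Otherwise both players know a common element $z$. They
also know that $x\in\cX_{z,b}$, which has smaller dimension by \eqref{eq:drop}, so they run the
protocol for $\cX_{z,b}\times\cY$.

The protocols for different $z$ fit into one tree. Pad them to complete trees of the same depth, and
let each player use their own copy of $z$ to form their side of each query. One last query announces
the output.

The final assertion of the theorem follows because constant-cost oracles have bounded Littlestone
dimension.
\end{proof}

\section{No Better Boosting for Open Matrices}\label{sec:lower}

\begin{theorem}\label{thm:xor}
Let $M$ be $\eta$-open, where $0<\eta\le1/2$, and let $\Lambda:=\log\min\{k/\delta,1/\eta\}$. Then
\[
  \R_\delta(M^{\oplus k})\ge k\,(\Lambda-\log\Lambda-150).
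\]
\end{theorem}

We first split a protocol for the XOR into $k$ guesses, one per coordinate, whose errors sum to
$O(\delta)$. We then use \eqref{eq:walk} to show that a short protocol cannot make such guesses.

\subsection{Splitting Lemma}

Let $(X_i,Y_i)$, $i\in[k]$, be independent random entries of $M$. Fix a deterministic protocol that
computes $M^{\oplus k}(X,Y)$ with error at most $\delta$. Let $\Pi$ be its transcript, and let
$A_\pi\times B_\pi$ be the rectangle of a transcript $\pi$. Write
\[
  \xi_i:=(-1)^{M(X_i,Y_i)}\quad(1\le i\le k),\qquad H_i:=(X_{\le i},Y_{>i})\quad(0\le i\le k).
\]
Given $H_i$, the variables $X_{>i}$ and $Y_{\le i}$ are independent. They remain so given $\Pi$,
because transcripts are rectangles. This independence is also the basis of the XOR lemmas in
\cite{Yu22,SY25}.

\begin{lemma}\label{lem:split}
There are functions $t_i=t_i(\Pi,H_i)\in\{-1,0,1\}$, for $0\le i\le k$, such that
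\[
  \sum_{i=1}^k\Pr[t_{i-1}t_i=-\xi_i]\le3\delta
  \qquad\text{and}\qquad
  \Pr[\,t_{i-1}t_i=\xi_i\text{ for all }i\in[k]\,]\ge1-3\delta .
\]
\end{lemma}

\begin{proof}
Let $\chi_i:=\xi_1\cdots\xi_i$, with $\chi_0=1$, and let $\omega\in\{\pm1\}$ be the protocol's guess
for $\chi_k$. Let $\cF_0\supseteq\dots\supseteq\cF_k$ be the $\sigma$-algebras generated by
$(\Pi,X,Y_{>i})$, and put $s_i:=\E[\chi_i\mid\cF_i]$. By the independence above, $s_i$ is a function
of $(\Pi,H_i)$. Let $t_i:=\operatorname{sign}(s_i)$ if $|s_i|\ge1/3$, and $t_i:=0$ otherwise.

Both $\xi_i$ and $s_i$ are $\cF_{i-1}$-measurable, so
\[
  \E|s_i|=\E[\operatorname{sign}(s_i)\chi_i]=\E[\operatorname{sign}(s_i)\,\xi_i\,s_{i-1}]
  \le\E|s_{i-1}|-\tfrac23\,\Pr[t_{i-1}t_i=-\xi_i].
\]
Since $s_0=1$ and $\E|s_k|\ge\E[\omega\chi_k]\ge1-2\delta$, summing gives the first inequality.

The variables $e_i:=\Pr[\omega\ne\chi_k\mid\cF_i]=(1-\omega\chi_k\chi_is_i)/2$, read in decreasing
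order of $i$, form a nonnegative martingale with mean at most $\delta$. By Doob's maximal inequality
they are all at most $1/3$ with probability at least $1-3\delta$. In that event $\omega=\chi_k$,
because $e_0\in\zo$. Hence $\chi_is_i\ge1/3$ and $t_i=\chi_i$ for all $i$, which gives the second
inequality.
\end{proof}

\subsection{XOR Lower Bound}\label{sec:xor}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
We may assume $\Lambda\ge32$, since otherwise the bound is negative. After complementing $M$ if
necessary, there is a distribution $\mu$ on $1$-entries whose three-step distribution $\nu$ gives
the $1$-entries probability at most $\eta$. Put $\rho:=1/\Lambda$. Independently for each $i$, choose
a bit $Z_i$ with $\Pr[Z_i=0]=\rho$, and draw $(X_i,Y_i)$ from $\mu$ if $Z_i=1$ and from $\nu$ if
$Z_i=0$.

Fix the coins of a protocol of cost $c=\R_\delta(M^{\oplus k})$ so that its error on this
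distribution is at most $\delta$, and apply Lemma~\ref{lem:split}. Let $\cE_i$ be the event
$t_{i-1}t_i=-1$. Let $G$ be the event that $\cE_i$ holds for all $i$ with $Z_i=1$. The lemma gives
\begin{equation}\label{eq:errors}
  \Pr[G]\ge\tfrac14,\qquad \sum_i\Pr[Z_i=0,\ \cE_i]\le3\delta+k\rho\eta .
\end{equation}

Define $a_i^\pi:=\Pr[X\in A_\pi\mid Z,H_i]$ and $b_i^\pi:=\Pr[Y\in B_\pi\mid Z,H_i]$. We drop the
superscript when $\pi=\Pi$. By conditional independence,
\begin{equation}\label{eq:factor}
  \Pr[\Pi=\pi\mid Z,H_i]=a_i^\pi b_i^\pi,\qquad
  \Pr[\Pi=\pi\mid Z,X_{\le i},Y_{\ge i}]=a_i^\pi b_{i-1}^\pi .
\end{equation}
Let $u_i$ be the conditional probability of the realized value of $t_i$ given $(Z,\Pi,H_{i-1})$. Let
$v_i$ be that of the realized value of $t_{i-1}$ given $(Z,\Pi,H_i)$. Put
\[
  r_i:=\frac{a_{i-1}}{a_i}\cdot\frac{b_i}{b_{i-1}},\qquad w_i:=r_iu_iv_i .
\]
Since $a_k=b_0=1$, we have $\prod_ir_i=a_0b_k$. The weights $w_i$ convert correct guesses under
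$\mu$ into wrong guesses under $\nu$:

\begin{claim}\label{cl:change}
$\Pr[Z_i=0,\ \cE_i]\ge\rho\,\E[Z_i\one_{\cE_i}w_i]$.
\end{claim}
\begin{proof}[Proof of claim]
Condition on $X_{<i}$, $Y_{>i}$, and all $Z_j$ with $j\ne i$. Fix a transcript $\pi$ and signs
$\tau',\tau$ with $\tau'\tau=-1$. Regard
\[
  \alpha(x):=a_i^\pi\,\one[t_i(\pi,H_i)=\tau],\qquad
  \beta(y):=b_{i-1}^\pi\,\one[t_{i-1}(\pi,H_{i-1})=\tau']
\]
as functions of $X_i=x$ and $Y_i=y$. They do not depend on $Z_i$. By \eqref{eq:factor}, the event
$(\Pi,t_{i-1},t_i)=(\pi,\tau',\tau)$ has probability $\alpha(x)\beta(y)$ given $Z_i,x,y$.

Suppose that $Z_i=1$ and this event occurs. Then
\[
  \bar\alpha(Y_i)=\Pr[X\in A_\pi,\ t_i(\pi,H_i)=\tau\mid Z,H_{i-1}]=a_{i-1}u_i ,
\]
because the condition $Y\in B_\pi$ is independent of $X$ given $(Z,H_{i-1})$. In the same way,
$\bar\beta(X_i)=b_iv_i$. So $w_i=\bar\alpha\bar\beta/(\alpha\beta)$ on this event, and
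\eqref{eq:walk} gives
\[
  \E_\nu[\alpha\beta]=\E_\mu[\bar\alpha\bar\beta]
  \ge\E\big[\,\one[(\Pi,t_{i-1},t_i)=(\pi,\tau',\tau)]\,w_i\ \big|\ Z_i=1\big].
\]
Summing over $(\pi,\tau',\tau)$ and removing the conditioning gives
$\Pr[\cE_i\mid Z_i=0]\ge\E[\one_{\cE_i}w_i\mid Z_i=1]$, which implies the claim.
\end{proof}

\begin{claim}\label{cl:product}
There is a random variable $W\ge0$ with $\E W\le8k$ and $\sum_{i:Z_i=1}\log(1/w_i)\le c+W$.
\end{claim}
\begin{proof}[Proof of claim]
Let $c_A$ and $c_B$ count the bits of $\Pi$ sent by Alice and by Bob, and let
$\log^+:=\max\{0,\log\}$. Since $\prod_i r_i=a_0b_k$ and $c_A+c_B\le c$, the inequality holds for
\[
  W:=\log^+\frac{2^{-c_A}}{a_0}+\log^+\frac{2^{-c_B}}{b_k}
  +\sum_{i=1}^k\Big(\log^+\frac{a_{i-1}}{a_i}+\log^+\frac{b_i}{b_{i-1}}
  +\log\frac1{u_i}+\log\frac1{v_i}\Big).
\]
Each argument of $\log^+$ has mean at most $1$. Indeed, $a_0$ is the probability of the realized
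transcript given $(Z,Y)$. For fixed $Y$, Alice's bits form a prefix-free code for the possible
transcripts, so $\E[2^{-c_A}/a_0]\le1$ by Kraft's inequality. By \eqref{eq:factor},
$\E[a_{i-1}/a_i]\le\E\sum_\pi a_{i-1}^\pi b_{i-1}^\pi=1$. The other two cases are symmetric.

By Jensen's inequality, $\E\log^+S\le\log(1+\E S)\le1$ for each such argument $S$. Finally,
$\E\log(1/u_i)$ and $\E\log(1/v_i)$ are conditional entropies of three-valued variables. So
$\E W\le2+k(2+2\log3)\le8k$.
\end{proof}

Let $k':=(1-16\rho)k\ge k/2$. By Markov's inequality, each of the events $W>128k$ and
$\sum_iZ_i<k'$ has probability at most $1/16$. So with probability at least $1/8$, $G$ holds and
neither of them does. In that case the AM--GM inequality gives
$\sum_iZ_i\one_{\cE_i}w_i\ge(k/2)\,2^{-(c+128k)/k'}$. By \eqref{eq:errors} and
Claim~\ref{cl:change},
\[
  2^{-(c+128k)/k'}\le16\Big(\frac{3\delta}{\rho k}+\eta\Big)\le64\Lambda\,2^{-\Lambda}.
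\]
Therefore $c+128k\ge(1-16/\Lambda)\,k\,(\Lambda-\log\Lambda-6)\ge k(\Lambda-\log\Lambda-22)$.
\end{proof}

\subsection{Classification of Constant-Cost Oracles}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:structure}, $\cQ$ contains a $(\delta/q)$-open matrix $M$. We have
$\D^\cQ(M^{\oplus q})\le q$, and Theorem~\ref{thm:xor} applies with $\Lambda=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first upper bound is immediate, the second is Example~\ref{ex:eq}, and the third is
\eqref{eq:naive}.

If $M$ is non-constant, then $M^{\otimes q}$ takes $2^q$ values. A deterministic protocol that is
correct on $3/4$ of one representative per value has more than $2^{q-1}$ leaves. So
\begin{equation}\label{eq:trivial}
  \R_{1/4}(M^{\otimes q})\ge q ,
\end{equation}
and $\Sim_\cQ(q,\delta)\ge q$ in all cases. In the third case, this and Theorem~\ref{thm:sharp} give
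$\Omega(qL)$.

In the second case it remains to bound $c:=\R_\delta(\cQ)$. The matrices of $\cQ$ have arbitrarily
many distinct rows. Repeatedly choose a column $y_i$ that splits the remaining rows, keep the larger
part, and choose $x_i$ from the other part. This gives $n=2^{c+1}$ pairs $(x_i,y_i)$ with
$M(x_j,y_i)\ne M(x_i,y_i)$ whenever $i<j$. For any fixed coins, at least $2^c$ pairs $i<j$ have the
same transcript on $(x_i,y_i)$ and $(x_j,y_j)$. For each of them the protocol errs on $(x_i,y_i)$ or
on $(x_j,y_i)$. Hence $2^c\le2\delta\binom n2$, and $c\ge\log(1/\delta)-2$.
\end{proof}

\section{Optimal Boosting for \textsc{1-Hamming Distance}, and Consequences}\label{sec:upper}

We first convert a \textsc{1-Hamming Distance} query into a single equality.

\begin{lemma}\label{lem:fingerprint}
On inputs $x,y\in\zo^n$ at distance $w$, the players can exchange $2s$ bits and obtain one string
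each, their \emph{$s$-fingerprints}, with the following property. The fingerprints are equal if
$w=1$, different if $w$ is even, and equal with probability at most $2^{-(w-1)s}$ if $w\ge3$ is odd.
If $2^s\ge n$, one can make them equal only when $w=1$.
\end{lemma}
\begin{proof}
Choose a public uniformly random map $\phi\colon[n]\to\mathbb F_2^s$. The players exchange
$\sum_ix_i\phi(i)$ and $\sum_iy_i\phi(i)$; let $u$ be the sum of the two. Alice's fingerprint is the
restriction of $x$ to $[n]\setminus\phi^{-1}(u)$, followed by $|x|\bmod2$. Bob's is the restriction
of $y$, followed by $(|y|+1)\bmod2$. They agree if $w=1$. If they agree, then $w$ is odd and $\phi$
is constant on the $w$ positions where $x$ and $y$ differ. For the last assertion, take $\phi$
injective.
\end{proof}

\noindent\textbf{Informal protocol sketch:}
We verify these equalities together by backtracking, as in \cite{FPRU94,HR24}. Fingerprints are
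expensive, so we compute them only for queries that pass a quick test. A query with answer $0$
therefore usually saves a fingerprint. We spend the saving on slightly longer fingerprints later,
and this produces the term $-q\log L$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Fix an $\HD$-protocol of depth at most $q$. Set
\[
  \theta:=\min\{1,L/q\},\quad K:=\log\frac1{\delta\theta},\quad
  s_j:=\Big\lceil\frac K2+\frac{j\theta}{12}\Big\rceil+3,\quad
  \kappa:=7+\Big\lceil\frac L{\sqrt q}\Big\rceil .
\]
Since $K=L-\log\min\{q,L\}$ and $L\ge2$, we have $L/3\le K\le L$ and $qK\le q(L-\log L)+L$. Also
$2s_j\le K+j\theta/6+8\le6L$ for $j\le q$.

The \emph{fingerprints of a node} are the $s_j$-fingerprints of its query, where $j$ is the number
of $0$-edges above the node. Their coins are fixed once for each node. The \emph{quick test} for a
query uses fresh coins and $O(\kappa)$ bits, always accepts a $1$-input, and accepts a $0$-input with
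probability at most $2^{-\kappa}$. It is obtained by hashing $\kappa$-fingerprints. Starting at the
root, the players repeat the following round $7q$ times.
\begin{enumerate}
\item Consider the ancestors of the current node at which its path takes the $1$-edge. Compare the
concatenations of their stored fingerprints by a fresh hash, with one-sided error $2^{-\kappa}$. If a
difference is found, move to the parent and end the round.
\item If the current node is a leaf, end the round. Otherwise run the quick test. If it rejects, move
to the $0$-child. If it accepts, compute the node's fingerprints and move to the $1$-child.
\end{enumerate}
They output the label of the final node if it is a leaf, and an arbitrary value otherwise.

Fix an input, and suppose that its correct path has $J$ nodes with answer $0$. The probability that
one of these has equal fingerprints is at most
\[
  \sum_{j\ge0}2^{-2s_j}\le\frac{\delta\theta}{64\,(1-2^{-\theta/6})}\le\frac{12\delta}{64}<\frac\delta2 .
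\]
Fix fingerprint coins for which this does not happen. Then the concatenations in Step~1 are equal
exactly when the current node is on the correct path. In particular, the players never move up from
that path.

Call a round \emph{risky} if it starts off the correct path, or at one of the $J$ nodes above. It is
a \emph{mistake} if, respectively, Step~1 finds no difference or the quick test accepts. Given the
past, a risky round is a mistake with probability at most $2^{-\kappa}$. Every other risky round is
an upward move or one of the $J$ correct $0$-moves. At all times there have been at most as many
upward moves as mistakes.

Let $m:=\lceil J/36+2\sqrt q\rceil\le3q$. If there are at least $m$ mistakes, then the first $m$
occur among the first $J+2m\le38m$ risky rounds. This has probability at most
\[
  \binom{38m}{m}2^{-\kappa m}\le2^{-(\kappa-7)m}\le2^{-2L}\le\delta/2 .
\]
Suppose there are fewer than $m$ mistakes. Then fewer than $6q$ rounds are mistakes or upward moves,
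so the players end at the correct leaf. Fingerprints are computed once at each node of the correct
path with answer $1$, and otherwise only during mistakes. Their total cost is at most
\[
  (q-J)\Big(K+\frac{J\theta}6+8\Big)+6L\Big(\frac J{36}+2\sqrt q\Big)\le qK+8q+12L\sqrt q ,
\]
using $q\theta\le L$ and $K\ge L/3$. The hashes and quick tests cost $O(q\kappa)=O(q+L\sqrt q)$. To
make the bound hold in the worst case, stop when the sum of these budgets is exceeded.
\end{proof}

\begin{corollary}\label{cor:sums}
For $n\ge k\ge2$, both $\R_{1/4}((\HD^n)^{\otimes k})$ and $\R_{1/4}((\HD^n)^{\oplus k})$ equal
$k\log k-k\log\log k\pm O(k)$. For every constant-cost oracle $\cQ$ and non-constant $M\in\cQ$,
\[
  \R_{1/4}(M^{\otimes k})=\Omega\big(k\log\min\{k,\DEQ(M)\}\big),
\]
where the implied constant depends only on $\cQ$.
\end{corollary}
\begin{proof}
The first statement follows from the upper bound just proved and Theorem~\ref{thm:xor}, since
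$\HD^n$ is $(3/n)$-open. For the second, by \eqref{eq:trivial} we may assume that $k$ and $\DEQ(M)$
are large. Theorem~\ref{thm:structure} gives an $\eta$-open matrix $M'\in\QS(M)$ with
$\log(1/\eta)=\Omega(\log\DEQ(M))$. A protocol for $M^{\otimes k}$ also solves $(M')^{\oplus k}$, so
Theorem~\ref{thm:xor} applies.
\end{proof}

\section{Better Boosting Saves at Most a Factor of Two}

To prove Theorem~\ref{thm:two}, we turn a protocol for $q$ queries into a subroutine for one query
with very small error. We extract a test that reveals little information, repeat it many times on
the same input, and compress the repetitions by the method of Braverman and Rao. A single
\textsc{Equality} test verifies the compression; it accounts for the difference between $\lambda$
and $\lambda-1$.

\begin{theorem}[\cite{BR14}]\label{thm:br}
Suppose a sender knows a distribution $P$ and a receiver knows a distribution $Q$ on the same finite
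set. For $0<\zeta<1$ there is a public-coin protocol in which the sender obtains a sample from $P$
and the receiver obtains the same element with probability at least $1-\zeta$. Its expected cost is
$\KL(P\|Q)+\log(1/\zeta)+O(\sqrt{\KL(P\|Q)}+1)$.
\end{theorem}

A \emph{test} of length $r$ is a protocol in which the players alternately send one bit, for $r$
rounds, and whose output lies in $\{0,1,\bot\}$. In each round the sender privately samples the bit
from a distribution $P$, and the receiver holds a prediction $Q$ of this distribution. Each of $P,Q$
is determined by its owner's input, the public coins, and the previous bits. Let $I(x,y)$ be the
expected sum of $\KL(P\|Q)$ over the rounds, on input $(x,y)$.

\begin{lemma}\label{lem:test}
Let $c\ge\R_\delta(M^{\oplus q})$ be an integer and let $0<\gamma\le1/10$. There is a test for $M$
of length $2c+8$ such that, on every input,
\[
  I(x,y)\le I_0:=\frac{c/q+4}{1-4\gamma},\qquad
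  \Pr[\text{output }\bot]\le\frac{4\delta}{\gamma},\qquad
  \Pr[\text{output }1-M(x,y)]\le\frac{4\delta}{\gamma q}.
\]
\end{lemma}
\begin{proof}
First fix a distribution $\sigma$ of full support on the entries. Take a deterministic protocol of
cost at most $c$ with error at most $\delta$ under $\sigma^q$, and use the standard embedding
\cite{BBCR13,BR14}. The players publicly choose a uniform $i\in[q]$ and $X_{<i},Y_{>i}$. They put
their input in coordinate $i$, privately sample $X_{>i}$ and $Y_{<i}$ from their conditional
distributions, and run the protocol. Then Alice sends $t_i$ and Bob sends $t_{i-1}$, from
Lemma~\ref{lem:split}. They output $0$, $1$, or $\bot$ according as $t_{i-1}t_i$ is $1$, $-1$, or
$0$. Dummy bits make the speakers alternate.

As the prediction, use the conditional law of the next bit under $\sigma$ given the receiver's input,
the public coins, and the previous bits. Then $\E_\sigma I$ is the internal information cost. By the
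direct sum property of this embedding it is at most $c/q$, plus $4$ for the final bits. By
Lemma~\ref{lem:split}, the $\sigma$-averages of the two probabilities are at most $3\delta$ and
$3\delta/q$.

We remove $\sigma$ by a minimax argument, as in \cite{Bra15}. For a test and an input $e$, let
$f_1(e),f_2(e),f_3(e)$ be the three quantities of the lemma divided by
\[
  \frac{c/q+4}{1-3\gamma},\qquad\frac{3\delta}\gamma,\qquad\frac{3\delta}{\gamma q},
\]
respectively. Consider any distribution on pairs $(j,e)$, with conditional distributions
$\sigma_1,\sigma_2,\sigma_3$ on $e$. The test constructed for
$\sigma=(1-3\gamma)\sigma_1+\gamma(\sigma_2+\sigma_3+\mathrm{uniform})$ has all $f_j(e)$ finite and
$\E f_j(e)\le1$. There are finitely many pairs $(j,e)$, so by the minimax theorem a finite public
mixture of tests has $f_j(e)\le1+\gamma$ for all of them. This implies the stated bounds.
\end{proof}

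\begin{lemma}\label{lem:rate}
Every constant-cost oracle satisfies
$\lambda(\cQ)\le1+(1+o(1))\big(\Sim_\cQ(q,\delta)/q+4\big)/L$, where $o(1)$ tends to $0$ as
$\delta\to0$, uniformly in $q$ and $\cQ$.
\end{lemma}
\begin{proof}
Put $c:=\Sim_\cQ(q,\delta)$ and $\gamma:=3\sqrt\delta+1/L$, and let
\[
  \Delta:=(1-2\gamma)\big(L-\log(4/\gamma)\big)-1=(1-o(1))L .
\]
Take $\delta$ small enough that $\gamma\le1/10$ and $\Delta>0$. For $M\in\cQ$, the test of
Lemma~\ref{lem:test} outputs the correct bit with probability at least
$1-8\delta/\gamma\ge1-\gamma$.

Now keep $q,\delta,c$ fixed, let $\eps\to0$, and put $N:=\lceil\log(4/\eps)/\Delta\rceil$. All
estimates below are uniform in $M$ and the input. Say that $N$ independent runs of the test
\emph{vote for} a bit if at least $(1-2\gamma)N$ of them output it. They vote for the correct bit
with probability tending to $1$, and for the wrong bit with probability at most
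\[
  2^N(4\cdot2^{-L}/\gamma)^{(1-2\gamma)N}=2^{-\Delta N}\le\eps/4 .
\]

An \emph{attempt} simulates the $N$ runs in parallel. In each of the $r=2c+8$ rounds it applies
Theorem~\ref{thm:br}, with fresh coins and $\zeta=N^{-3}$, to the two product distributions on
$\zo^N$. It is abandoned if it reaches $N^2$ bits. Otherwise the players compare their transcripts by
a hash with error $\eps/4$. If the hashes agree and Alice's transcript votes for a bit, she announces
that bit. In all other cases they start a new attempt.

The sender's samples have the correct law. So the probability that both players obtain any given
partial transcript is at most its probability in the true runs. Divergences are nonnegative, and
additive for product distributions. Hence the expected communication, up to and including the first
round of disagreement, is at most $NI_0+O(r(\sqrt{NI_0}+\log N))$. A disagreement has probability at
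most $r/N^3$. It follows that an attempt has expected cost at most $NI_0+\log(1/\eps)+o(N)$, is
abandoned with probability $O(1/N)$, and announces a bit with probability tending to $1$.

The same domination shows that an attempt announces the wrong bit with probability at most
$\eps/4+\eps/4$. So for small $\eps$ the whole protocol has error at most $\eps$, and
$\lambda(\cQ)\le1+I_0/\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The lower bound follows from Theorem~\ref{thm:sharp} and Lemma~\ref{lem:rate}.

For the upper bound, answer each query with error $\delta/(4q)$ and expected cost at most
$(\lambda+o(1))L$. If a subroutine exceeds $CL$ bits, stop it and use a majority vote of constant-cost
protocols instead, with the same error and cost $O(L)$. By Markov's inequality this adds $O(L/C)$ to
the expected cost of a query. By Azuma's inequality, with probability at least $1-\delta/2$ the total
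cost is at most
\[
  \big(\lambda+O(1/C)+o(1)\big)qL+O\big(CL\sqrt{q\log(1/\delta)}\big).
\]
Stop at this budget, and let $C\to\infty$ slowly.

Lemma~\ref{lem:fingerprint} and one hash give $\lambda(\HD)\le2$. For the converse, take a protocol
for $\HD^n$ with error $\eps$. Let $\mu$ be uniform on the $1$-entries, $\nu$ its three-step
distribution, and $\mu_0$ the product of its marginals. For large $n$, the protocol accepts with
probability at most $2\eps$ under both $\nu$ and $\mu_0$. For a rectangle $R$ with indicator
$\alpha(x)\beta(y)$, H\"older's inequality and \eqref{eq:walk} give the classical bound \cite{AWM60}
\[
  \mu(R)^3\le\E_\mu[\bar\alpha\bar\beta]\;\E_\mu[\one_R/\bar\alpha]\;\E_\mu[\one_R/\bar\beta]
  \le\nu(R)\,\mu_0(R).
\]
Let $R$ be the rectangle reached on an input from $\mu$, and let $C=\log(1/\eps)$. By Markov's
inequality, with probability at least $1-\eps-4/C$ the protocol accepts and
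$\nu(R),\mu_0(R)\le C\eps\,\mu(R)$. In that case $\mu(R)\le(C\eps)^2$. The expected length of the
transcript is at least its entropy given the coins, which is
$\E\log(1/\mu(R))\ge(2-o(1))\log(1/\eps)$.
\end{proof}

The upper bound used only $\log(1/\delta)=o(q)$. In the lower bound, a constant number of
repetitions reduces error $1/4$ to any fixed small $\delta$. So each constant-cost oracle with
$\DEQ(\cQ)=\infty$ also satisfies $\Sim_\cQ(q,1/4)=\Theta(\lambda(\cQ)\,q\log q)$ for all
sufficiently large $q$, with absolute implied constants.

\section{The Classification Fails for Promise Oracles}

A \emph{promise oracle} consists of partial matrices. A protocol using it computes a partial function
if, on each legal input, every query it makes is legal and its output is correct. For $h\ge1$, let
$G_h$ be the problem on strings of length $n=2^{2^h}$ with value $1$ at Hamming distance $1$ and
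value $0$ at distance $2h+1$. Let $\cG$ be the promise oracle generated by all $G_h$. It is
constant-cost, since its matrices are restrictions of \textsc{1-Hamming Distance}.

\begin{proposition}\label{prop:promise}
$\Sim_\cG(q,1/4)=\Theta(q\log q/\log\log q)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fingerprint}, a query to $G_h$ can be answered with error $1/(8q)$ using public
coins and $O(\min\{2^h,1+(\log q)/h\})=O(\log q/\log\log q)$ \textsc{Equality} queries. Applying
Example~\ref{ex:eq} with error $1/8$ gives the upper bound.

For the lower bound let $q$ be large and $h:=\lceil\log\log q\rceil+1$, so that $n\ge q^2$. Let $\mu$
be uniform on pairs at distance $1$. Let $\nu$ now be the law of the endpoints $(x_0,y_h)$ of the walk
$x_0,y_0,\dots,x_h,y_h$ in which each adjacent pair has law $\mu$. The endpoints are at distance
$2h+1$ except with probability $o(1/q)$.

In place of \eqref{eq:walk} we use the following inequality, where $p$ is the distribution
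proportional to $\alpha(x)\beta(y)\mu(x,y)$:
\begin{equation}\label{eq:long}
  \log\E_\nu[\alpha\beta]\ge\log\E_\mu[\alpha\beta]-h\,\E_p\log\frac{\alpha\beta}{\bar\alpha\bar\beta}.
\end{equation}
To see it, note that the walk generated by $p$ has divergence
\[
  \E_p\log(\alpha\beta)-\log\E_\mu[\alpha\beta]+h\,\E_p\log\frac{\alpha\beta}{\bar\alpha\bar\beta}
\]
from the walk generated by $\mu$. By Jensen's inequality, $\log\E_\nu[\alpha\beta]$ is at least
$\E_p\log(\alpha\beta)$ minus this divergence.

Choose $Z\in\zo^q$ uniformly, draw the inputs from $\mu$ and $\nu$ as in Section~\ref{sec:xor}, and
use the notation of that section. A protocol of cost $c$ for $G_h^{\otimes q}$ gives a deterministic
protocol that outputs $Z$ with probability at least $0.7$. Put $J_i:=\E[\log(1/r_i)\mid Z,\Pi]$. This
is a sum of two conditional divergences, so $J_i\ge0$. As in Claim~\ref{cl:product},
$\E\sum_iJ_i=\E\log(1/(a_0b_q))\le c+2$.

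Fix $(Z,\Pi)=(z,\pi)$ and $i$ with $z_i=1$, and let $z^i$ be $z$ with bit $i$ flipped. Apply
\eqref{eq:long} to $\alpha=a_i^\pi$ and $\beta=b_{i-1}^\pi$, and average over $X_{<i},Y_{>i}$ with
Jensen's inequality. This gives
\[
  \Pr[\Pi=\pi\mid Z=z^i]\ge2^{-hJ_i}\,\Pr[\Pi=\pi\mid Z=z].
\]
With probability at least $0.7-0.1-0.1-o(1)>0$, the pair $(z,\pi)$ satisfies
$\Pr[Z=z\mid\Pi=\pi]\ge0.1$, $\sum_iJ_i\le10(c+2)$, and $|z|\ge q/3$. For such a pair,
\[
  10\ge\sum_{i:z_i=1}\frac{\Pr[Z=z^i\mid\Pi=\pi]}{\Pr[Z=z\mid\Pi=\pi]}
  \ge\sum_{i:z_i=1}2^{-hJ_i}\ge\frac q3\,2^{-30h(c+2)/q}.
\]
Hence $c=\Omega((q\log q)/h)$, as required.
\end{proof}

\end{document}
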